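\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dec}{\mathrm{dec}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Monotone real formulas cannot be balanced}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The gates of a monotone real formula compute arbitrary nondecreasing real functions. We show that Spira's balancing theorem fails for this model by an exponential margin: an explicit Boolean function in $N$ variables has a monotone real formula that reads every variable once, but all its monotone real circuits have depth at least $N^{1/2-o(1)}$. We also show that Kraj\'i\v{c}ek's real communication game determines the logarithm of monotone real formula size up to a factor $O(\log N)$. It follows that (i) real communication complexity can be exponentially smaller than monotone real depth, (ii) quasi-polynomial formula size is equivalent to polylogarithmic real communication, and (iii) every monotone real formula has a totally unbalanced equivalent of quasi-polynomial size.
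\end{abstract}

\maketitle

\section{Introduction}

For the classical kinds of formulas, size and depth are two ways of measuring the same resource. A formula of size $s$ can be rebuilt with depth $O(\log s)$ if it is Boolean \cite{Spira71}, monotone Boolean \cite{Wegener83} or arithmetic \cite{Brent74}. In each case one cuts the formula into a subformula and its context and treats both parts recursively. This works because the context computes a unary function that is described by a constant number of values. Karchmer and Wigderson \cite{KW90} added a third view of the same resource: depth equals the communication complexity of a search problem associated with the function.

This paper is about \emph{monotone real circuits}, which have Boolean inputs and a Boolean output but may apply any nondecreasing function $\R^2\to\R$ at a gate. Pudl\'ak \cite{Pudlak97} introduced them in order to prove exponential lower bounds for cutting planes proofs, see also Haken and Cook \cite{HakenCook99}. They have since been connected to secret sharing as well \cite{ABNPP22}. Real gates can be very powerful: Rosenbloom \cite{Rosenbloom97} showed that every slice function has a monotone real formula of linear size and logarithmic depth. A context now computes an arbitrary nondecreasing function, so the usual balancing argument does not apply.

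Kraj\'i\v{c}ek \cite{Krajicek98} found a substitute for it. In his \emph{real game} the two players of the Karchmer--Wigderson game send real numbers to a referee, who announces how they compare. Write $L(f)$ for the monotone real formula size of $f$, $D(f)$ for its monotone real depth, and $R(f)$ for the number of rounds needed in the real game. Then
\[
R(f)=O(\log L(f)) \qquad\text{and}\qquad \log L(f)\le D(f).
\]
The first inequality says that the game can be balanced, whether or not the formula can. To our knowledge it has been open since then whether either inequality can be reversed, even up to a polynomial. For the second one this is the question of whether monotone real formulas can be balanced.

The known lower bounds do not answer this question. The depth lower bounds of Johannsen \cite{Johannsen98} and Bonet et al.\ \cite{BEGJ00} are lower bounds on $R(f)$, so they never exceed $O(\log L(f))$. The recent trade-offs of \cite{dRFJNP24,GMRS24} concern functions with small circuits and bound the depth only under a restriction on size. The closest result is due to de Rezende et al.\ \cite{dRMNPRV20}. They give an explicit function with monotone real formulas of nearly linear size whose monotone \emph{Boolean} depth is nearly linear. This excludes balancing with the gates $\wedge$ and $\vee$. Their rank argument works with combinatorial rectangles and gives no bound once the balanced circuit may use real gates too.

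\subsection{Main results}

We show that monotone real formulas cannot be balanced. More precisely, we construct a polynomial-time computable monotone function $f$ in $N$ variables with
\[
L(f)\le N \qquad\text{and}\qquad D(f)\ge \sqrt N\cdot 2^{-5(\log N)^{3/4}},
\]
see Theorem~\ref{thm:main}. The lower bound holds for circuits of any size, and even for gates of fan-in $2^{(\log N)^{3/4}/2}$. On the other hand, the inequality between $R$ and $\log L$ can almost be reversed: every monotone function satisfies $L(f)\le N(2N)^{R(f)}$, see Theorem~\ref{thm:game}. We draw three conclusions.
\begin{itemize}
\item The Karchmer--Wigderson theorem does not extend to the real game. Our function needs only $O(\log N)$ rounds, but polynomial depth.
\item Up to quasi-polynomial factors, the real game characterizes formula size.
\item A monotone real formula of size $s$ can always be made totally unbalanced, at the price of size $s^{O(\log s)}$.
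\end{itemize}

Our function compares two strings lexicographically. As in \cite{dRMNPRV20}, this lets one real value keep track of many equalities at once. The lower bound has to use a property of circuits that real protocols lack. A gate $g$ defines the \emph{triangle} of all input pairs $(x,y)$ with $g(x)>g(y)$, see \cite{HP18,GGKS20}, whereas a node of a real protocol defines an intersection of triangles. If a single triangle contains $(x,y)$ and $(x',y')$, then it contains $(x,y')$ or $(x',y)$. We use this exchange once per gate to move the first difference between two strings to the left.

Following pairs that agree on a prefix, and separating them by a random partition of an alphabet, goes back to the fork game of Grigni and Sipser \cite{GrigniSipser95}; see also Loff and Mukhopadhyay \cite{LM19}. We combine this with a form of the density restoration known from lifting theorems \cite{GPW20}.

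\section{Preliminaries}

Logarithms are binary unless a base is given. We write $[s,t]$ for the integer interval $\{s,\dots,t\}$.

\subsection{Monotone real circuits}

A \emph{monotone real circuit} is a directed acyclic graph of \emph{gates}, one of which is the output gate. An input gate is labelled by a variable. An inner gate with $d$ children is labelled by a nondecreasing function $\R^d\to\R$; constants can be absorbed into these functions. The \emph{fan-in} $d$ is at most two unless we say otherwise. The value of gate $g$ on input $x\in\{0,1\}^N$ is denoted by $g(x)$. The circuit computes $f\colon\{0,1\}^N\to\{0,1\}$ if the output gate has value $f(x)$ for all $x$. Its \emph{depth} is the length of a longest path.

A \emph{formula} is a circuit that is a tree, and its \emph{size} is the number of leaves. It is \emph{read-once} if no variable labels two leaves. It is a \emph{comb} if every binary gate has a leaf among its children. For a nonconstant monotone function $f$, let $L(f)$ be the least size of a formula and $D(f)$ the least depth of a circuit for $f$.

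It suffices to define a gate function on a finite set of arguments. If it is nondecreasing there, we extend it by taking the largest value at an argument below the given point, or the least value if there is no such argument.

\subsection{Real protocols}

Let $X=f^{-1}(1)$ and $Y=f^{-1}(0)$. An index $i$ is a \emph{solution} for $(x,y)\in X\times Y$ if $x_i=1$ and $y_i=0$. A \emph{real protocol} for a rectangle $A\times B\subseteq X\times Y$ is a binary tree. Every inner node carries two maps $a\colon A\to\R$ and $b\colon B\to\R$, and a pair $(x,y)$ moves to the left child if $a(x)>b(y)$ and to the right child otherwise. Every leaf carries an index that is a solution for all pairs reaching it. Let $R(f)$ be the least depth of a real protocol for $X\times Y$.

\section{A function with a read-once formula}\label{sec:function}

Fix an integer $k\ge 9$ and set
\[
q=2^{k^3},\qquad Q=q^k,\qquad n=Q/q^8,\qquad \kappa=Q/q^4 .
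\]
Let $\F$ be the field with $Q$ elements, whose elements we identify with words of $k^4$ bits.

\subsection{Strings and hashes}

A \emph{string} consists of $n+1$ \emph{blocks} of $k^6$ bits each. We read it in three ways.
\begin{itemize}
\item It is an integer with $E=(n+1)k^6$ binary digits, the first bit being the most significant.
\item Each block is a sequence of $k^2$ field elements. We write $z[s,l]$ for element number $l$ of block $s$.
\item Each block is divided into $k^3$ \emph{positions}, each holding a \emph{symbol} of $k^3$ bits. So there are $q$ symbols. We write $z_p$ for the symbol at position $p$, and $p(e)$ for the position that contains bit $e$.
\end{itemize}
Since $(n+1)(k^3+k^2)\le Q$, we can fix pairwise distinct elements $\alpha_p,\beta_{s,l}\in\F$, one for each position $p$ and one for each pair $(s,l)$. The \emph{hash} of a string $z$ at a position $p$ in block $t$ is
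\[
h_p(z)=\sum_{s=1}^{t-1}\sum_{l=1}^{k^2}\frac{z[s,l]}{\alpha_p-\beta_{s,l}}\in\F .
\]
It depends only on the blocks before $t$.

A \emph{table} is a map $\xi\colon[1,E]\times\F\to\{0,1\}$. It determines a string $\dec(\xi)$ from left to right: bit $e$ of $z=\dec(\xi)$ is $\xi(e,h_{p(e)}(z))$.

\begin{definition}
The function $f_k$ takes two tables $\xi$ and $\eta$ as its input, and $f_k(\xi,\eta)=1$ if and only if $\dec(\xi)\ge\dec(1-\eta)$.
\end{definition}

The number of variables is $N=2EQ$, and $f_k$ can be evaluated in time polynomial in $N$.

\begin{proposition}\label{prop:upper}
The function $f_k$ is monotone and has a read-once monotone real formula.
\end{proposition}

\begin{proof}
We compute $\dec(\xi)$ by a comb. It starts with the string $0$ and reads the variables $\xi(e,c)$ in order of increasing $e$. For $\xi(e,c)$ it applies the following function $\varphi(z,b)$, where $b\in\{0,1\}$ and $z$ is a string whose bits after $e$ are zero. If $b=1$ and $h_{p(e)}(z)=c$, then bit $e$ of $z$ is set to $1$. Otherwise $z$ is returned unchanged. The blocks on which $h_{p(e)}$ depends are already complete at this point, so the final value is $\dec(\xi)$.

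Clearly $\varphi$ is nondecreasing in $b$. Consider arguments $z<z'$. If they differ before bit $e$, then this difference is preserved by $\varphi$. Otherwise $z'$ is $z$ with bit $e$ set to $1$, and $\varphi(z,b)\le z'=\varphi(z',b)$. So $\varphi$ is also nondecreasing in $z$.

Replacing every gate $\varphi(u,b)$ by the nondecreasing function $-\varphi(-u,1-b)$ gives a comb for $-\dec(1-\eta)$. The output gate tests whether the sum of the two results is nonnegative.
\end{proof}

\subsection{Conflicts}

For a string $z$ define two tables $\underline z$ and $\overline z$ by
\begin{align*}
\underline z(e,c)=1 &\iff c=h_{p(e)}(z)\text{ and bit $e$ of $z$ is }1,\\
\overline z(e,c)=0 &\iff c=h_{p(e)}(z)\text{ and bit $e$ of $z$ is }0.
\end{align*}
Induction on $e$ gives $\dec(\underline z)=\dec(\overline z)=z$. Let $\Omega$ be the set of strings whose last block is zero. For $z\in\Omega$ let $z^+$ be obtained from $z$ by filling the last block with ones, and put
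\[
x(z)=(\underline z,\,1-\overline z),\qquad y(z)=(\overline z,\,1-\underline{z^+}).
\]
Then $f_k(x(z))=1$, and $f_k(y(z))=0$ because $z<z^+$.

A pair $(v,w)\in\Omega^2$ has a \emph{conflict} at position $p$ if $h_p(v)=h_p(w)$, and moreover $v_p\ne w_p$ or $p$ lies in block $n+1$.

\begin{lemma}\label{lem:conflict}
If one of the variables $\xi(e,c)$, $\eta(e,c)$ is $1$ in $x(v)$ and $0$ in $y(w)$, then $(v,w)$ has a conflict at $p(e)$, and $h_{p(e)}(v)=c$.
\end{lemma}

\begin{proof}
No hash depends on the last block, so $w$ and $w^+$ have the same hashes. Hence in both cases $h_{p(e)}(v)=c=h_{p(e)}(w)$. In the first case bit $e$ is $1$ in $v$ and $0$ in $w$. In the second case it is $0$ in $v$ and $1$ in $w^+$, so $v$ and $w$ differ in this bit unless it lies in the last block.
\end{proof}

\section{The depth lower bound}\label{sec:lower}

We walk from the output of a circuit for $f_k$ towards an input gate. Along the way we keep many pairs $(v,w)$ for which the current gate is larger on $x(v)$ than on $y(w)$. The two strings of a pair agree on their first $j$ blocks and have conflicts only in block $j+1$. The hashes in that block vary from pair to pair, so the current gate is not a variable.

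In each step we recombine the pairs so that their common prefix becomes shorter, and we remove the conflicts in the blocks that we pass. Usually we do this by making the two hashes at a position different. That is impossible if the hash can be predicted from the shorter prefix. We detect such positions in advance and give both strings the same symbol there. The main point is that there are only few of them.

\subsection{Predictions}

A \emph{prediction} is a tuple $(p,m,\sigma,\psi)$, where $p$ is a position in some block $t$, $m\in[1,t-1]$, $\sigma$ is a symbol, and $\psi$ is a function from the contents of the first $m-1$ blocks to $\F$. Its \emph{window} is the interval $[m,t-1]\subseteq[1,n]$. A string $z$ \emph{satisfies} the prediction if
\[
z_p=\sigma\qquad\text{and}\qquad h_p(z)=\psi(z_{<m}),
\]
where $z_{<m}$ consists of the first $m-1$ blocks of $z$. For a nonempty set $Z\subseteq\Omega$ and a set $\A$ of predictions, let $\Pr_Z[\A]$ be the fraction of strings in $Z$ that satisfy all predictions in $\A$.

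A set $\K$ of predictions is \emph{sparse} if its members have distinct positions and every interval $J\subseteq[1,n]$ contains the windows of at most $2|J|$ members. A set $\A$ \emph{extends} $\K$ if $\A\cap\K=\emptyset$ and $\K\cup\A$ is sparse.

\begin{lemma}\label{lem:measure}
If $\K$ is sparse, then $\Pr_\Omega[\K]\le(\kappa q)^{-|\K|}$. In particular, if at least $q^{-r}\kappa^{-|\K|}|\Omega|$ strings of $\Omega$ satisfy $\K$, then $|\K|\le r$.
\end{lemma}

\begin{proof}
We split $\K$ into groups, working from right to left. Let $t$ be the largest right end of a window among the remaining predictions. Let $J=[s,t]$ be the shortest interval with right end $t$ in which at most $k|J|$ remaining windows end. It exists, since by sparseness at most $2t$ windows end in $[1,t]$. The predictions whose windows end in $J$ form the next group $G$. We remove them and continue. The intervals of different groups are disjoint.

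Consider a group $G$ and put $\ell=|J|$. By the minimality of $J$, for $1\le i<\ell$ more than $k(\ell-i)$ windows end in the last $\ell-i$ blocks of $J$. Hence
\[
k(\ell-1)\le|G|\le k\ell,
\]
and for $0\le i<\ell$ at most $ki$ windows end in the first $i$ blocks of $J$. Let $\Pi$ consist of the first $\lceil\ell/k\rceil$ blocks of $J$, and call a member of $G$ \emph{useful} if its window contains $\Pi$. The window of any other member ends in the first $\lceil\ell/k\rceil-1$ blocks of $J$ or is contained in $[s+1,t]$. There are at most $k(\lceil\ell/k\rceil-1)\le\ell-1$ members of the first kind and at most $2(\ell-1)$ of the second. So the number $u$ of useful members is at least $(1-3/k)|G|$.

Choose $z\in\Omega$ uniformly and condition on all blocks outside $\Pi$. For a useful prediction, $\psi$ depends only on blocks before $s$. Thus the $u$ conditions $h_p(z)=\psi(z_{<m})$ become affine equations in the $k^2|\Pi|\ge k\ell\ge u$ field elements of $\Pi$. Their coefficients $1/(\alpha_p-\beta_{s',l})$, $s'\in\Pi$, form a Cauchy matrix. Every square submatrix of a Cauchy matrix is invertible, so the equations hold with probability $Q^{-u}$.

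In particular, they hold with probability $Q^{-u}$ given the blocks before $s$. Moreover, they do not involve blocks after $t$. Multiplying over the groups from left to right, we obtain
\[
\Pr\nolimits_\Omega[\K]\le Q^{-(1-3/k)|\K|}=(Q/q^3)^{-|\K|}=(\kappa q)^{-|\K|}.
\]
The second statement follows directly from the first.
\end{proof}

A block $m\in[1,n]$ is \emph{free} for $\K$ if every interval $J\subseteq[1,n]$ with $m\in J$ contains the windows of at most $|J|$ members of $\K$. Adding predictions to $\K$ creates no new free blocks. The first part of the next lemma is a standard covering argument, familiar from depth-robust graphs \cite{EGS75}.

\begin{lemma}\label{lem:free}
Let $\K$ be sparse.
\begin{enumerate}
\item At least $n-2|\K|$ blocks are free for $\K$.
\item Let $m$ be free for $\K$. Let $\A$ be a set of predictions whose windows all start at $m$, and whose positions lie in pairwise different blocks and do not occur in $\K$. Then $\A$ extends $\K$.
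\end{enumerate}
\end{lemma}

\begin{proof}
Cover the blocks that are not free by intervals $J$ that contain more than $|J|$ windows, and take the cover to be minimal. Then no block lies in three of the intervals, so every window is contained in at most two. The total length of the intervals is therefore at most $2|\K|$, which proves (1).

For (2), suppose that $J$ contains a window from $\A$. Then $m\in J$, so $J$ contains at most $|J|$ windows from $\K$. The windows from $\A$ have distinct right ends, so $J$ also contains at most $|J|$ of those. All other intervals are unaffected by $\A$.
\end{proof}

\subsection{Configurations}

Fix a monotone real circuit for $f_k$ with fan-in at most $q/4$. For a gate $g$ put
\[
T_g=\{(v,w)\in\Omega^2 \mid g(x(v))>g(y(w))\}.
\]
For the output gate this is all of $\Omega^2$. Since gate functions are nondecreasing, every pair in $T_g$ for an inner gate $g$ lies in $T_{g'}$ for some child $g'$ of $g$.

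\begin{definition}
An \emph{$r$-configuration} for a gate $g$ consists of a number $j\in[0,n]$, a sparse set $\K$ and sets $Z,U,V\subseteq\Omega$ with the following properties.
\begin{enumerate}
\item[(C1)] All strings in $Z$ satisfy $\K$, and $|Z|\ge q^{-r}\kappa^{-|\K|}|\Omega|$.
\item[(C2)] At most $r$ blocks in $[j+1,n]$ are free for $\K$.
\item[(C3)] If $\A$ extends $\K$ and its positions lie in the first $j+1$ blocks, then $\Pr_Z[\A]\le4\kappa^{-|\A|}$.
\item[(C4)] No pair in $U\times V$ has a conflict at a position that occurs in $\K$ or lies after block $j+1$.
\item[(C5)] For every $z\in Z$ there is a pair $(v_z,w_z)\in T_g\cap(U\times V)$ such that $v_z$ and $w_z$ both agree with $z$ on the first $j$ blocks.
\end{enumerate}
\end{definition}

Note that (C5) implies
\begin{equation}\label{eq:hash}
h_p(v_z)=h_p(w_z)=h_p(z)\quad\text{for all positions $p$ in the first $j+1$ blocks.}
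\end{equation}

\begin{lemma}\label{lem:start}
The output gate has a $0$-configuration.
\end{lemma}

\begin{proof}
Take $j=n$, $\K=\emptyset$, $Z=U=V=\Omega$ and $v_z=w_z=z$. Property (C3) follows from Lemma~\ref{lem:measure}, and the other properties are immediate.
\end{proof}

\begin{lemma}\label{lem:end}
If $3r<n$, then no input gate has an $r$-configuration.
\end{lemma}

\begin{proof}
Suppose that the gate is labelled by $\xi(e,c)$ or $\eta(e,c)$, and let $p=p(e)$. By (C5) and Lemma~\ref{lem:conflict}, for every $z\in Z$ the pair $(v_z,w_z)$ has a conflict at $p$ and $h_p(v_z)=c$. The two strings agree on the first $j\le n$ blocks, so $p$ does not lie there. By (C4), $p$ lies in block $j+1$ and does not occur in $\K$. Now \eqref{eq:hash} gives $h_p(z)=c$ for all $z\in Z$.

By (C1) and Lemma~\ref{lem:measure} we have $|\K|\le r$. So at least $n-2r>r$ blocks are free, and by (C2) there is a free block $m\le j$. Let $\sigma$ be a most frequent symbol at position $p$ in $Z$, and let $\psi$ be the constant function $c$. The set $\A=\{(p,m,\sigma,\psi)\}$ extends $\K$ by Lemma~\ref{lem:free}. But $\Pr_Z[\A]\ge1/q>4/\kappa$, which contradicts (C3).
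\end{proof}

\subsection{Passing to a child}

\begin{proposition}\label{prop:step}
If $3(r+1)<n$ and an inner gate $g$ has an $r$-configuration, then some child of $g$ has an $(r+1)$-configuration.
\end{proposition}

\begin{proof}
Let $(j,\K,Z,U,V)$ be the configuration, and fix the pairs $(v_z,w_z)$ from (C5). As $g$ has at most $q/4$ children, it has a child $g'$ for which the set
\[
Z_1=\{z\in Z\mid (v_z,w_z)\in T_{g'}\}
\]
has size at least $4|Z|/q$. We build a configuration for $g'$ in three steps.

\medskip\noindent\emph{Step 1: Adding predictions.}
Consider the sets $\B$ that extend $\K$, have all their positions in the first $j$ blocks, and satisfy $\Pr_{Z_1}[\B]\ge\kappa^{-|\B|}$. The empty set is one of them. Choose such a set $\B$ of maximal size. Put $\K'=\K\cup\B$, and let $Z_2$ consist of the strings in $Z_1$ that satisfy $\B$. By (C1),
\begin{equation}\label{eq:size}
|Z_2|\ge4q^{-(r+1)}\kappa^{-|\K'|}|\Omega|,
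\end{equation}
so $|\K'|\le r+1$ by Lemma~\ref{lem:measure}.

If $\A$ extends $\K'$, then $\B\cup\A$ extends $\K$, and
\[
\Pr\nolimits_{Z_2}[\A]=\frac{\Pr_{Z_1}[\B\cup\A]}{\Pr_{Z_1}[\B]}\le\kappa^{|\B|}\Pr\nolimits_{Z_1}[\B\cup\A].
\]
This yields two bounds:
\begin{align}
\Pr\nolimits_{Z_2}[\A]&\le\kappa^{-|\A|} &&\text{if the positions of $\A$ lie in the first $j$ blocks,}\label{eq:inner}\\
\Pr\nolimits_{Z_2}[\A]&\le q\kappa^{-|\A|} &&\text{if they lie in the first $j+1$ blocks.}\label{eq:outer}
\end{align}
The first is the maximality of $\B$. The second follows from $\Pr_{Z_1}[\B\cup\A]\le(q/4)\Pr_Z[\B\cup\A]$ and (C3).

At least $n-2(r+1)>r$ blocks are free for $\K'$, and by (C2) at most $r$ of them are larger than $j$. Let $m$ be the largest block in $[1,j]$ that is free for $\K'$. Let $P$ be the set of positions in the blocks $m+1,\dots,j+1$ that do not occur in $\K'$.

\medskip\noindent\emph{Step 2: Bounding collisions.}
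Partition $Z_2$ into \emph{fibres} according to the value of $z_{<m}$. Averages over fibres are weighted by their sizes. For a fibre $F$ and a nonempty set $I\subseteq P$, let $c_F(I)$ be the probability that two independent uniform elements of $F$ have the same hash at every position of $I$. Put
\[
\varepsilon_F=\sum_{\emptyset\ne I\subseteq P}c_F(I).
\]
We claim that the average of $\varepsilon_F$ is at most $1/4$.

Suppose that $I$ meets exactly $\nu$ blocks, and let $I'\subseteq I$ contain one position from each of them. In every fibre choose a most frequent value of the tuple $(h_p(z))_{p\in I'}$. This defines functions $\psi_p(z_{<m})$ for $p\in I'$, which we extend arbitrarily to prefixes that do not occur. A collision probability is at most the largest point probability. Hence the average of $c_F(I)$ is at most the fraction of $z\in Z_2$ with $h_p(z)=\psi_p(z_{<m})$ for all $p\in I'$.

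Split this event according to the symbols $\sigma_p=z_p$ for $p\in I'$. Each of the $q^\nu$ parts is described by the set of predictions $\{(p,m,\sigma_p,\psi_p)\mid p\in I'\}$, which extends $\K'$ by Lemma~\ref{lem:free}. By \eqref{eq:outer}, the average of $c_F(I)$ is at most
\[
q^\nu\cdot q\kappa^{-\nu}\le(q^2/\kappa)^\nu .
\]
The set $P$ meets at most $n$ blocks, and a block has $2^{k^3}=q$ sets of positions. Summing over $I$, we find that the average of $\varepsilon_F$ is at most
\[
(1+q^3/\kappa)^n-1\le \exp(nq^7/Q)-1=\exp(1/q)-1\le 1/4 .
\]

\medskip\noindent\emph{Step 3: Recombining the pairs.}
Choose independent uniformly random colourings $\chi_p\colon\F\to\{0,1\}$ for $p\in P$. For a fibre $F$ and $i\in\{0,1\}$ let
\[
F_i=\{z\in F\mid\chi_p(h_p(z))=i\text{ for all }p\in P\}.
\]
The random variable $M=|F_i|/|F|$ has expectation $2^{-|P|}$. Two strings $z,z'\in F$ both lie in $F_i$ with probability $4^{-|P|}\prod_{p\in P}(1+\delta_p)$, where $\delta_p$ is $1$ if $h_p(z)=h_p(z')$ and $0$ otherwise. Expanding the product shows that $M^2$ has expectation $4^{-|P|}(1+\varepsilon_F)$. By Chebyshev's inequality, $F_i$ is empty with probability at most $\varepsilon_F$.

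For $z\in Z_2$ put $\gamma(z)=g'(x(v_z))$. Call $F$ \emph{good} if there are $z^1\in F_1$ and $z^0\in F_0$ with $\gamma(z^1)\ge\gamma(z^0)$. Complementing all colourings preserves their distribution and exchanges $F_0$ with $F_1$. If both sets are nonempty, then $F$ is good before or after this exchange. Hence $F$ is good with probability at least $(1-2\varepsilon_F)/2$. By Step~2 we can fix the colourings so that the union $Z'$ of the good fibres satisfies
\begin{equation}\label{eq:quarter}
|Z'|\ge|Z_2|/4 .
\end{equation}

Let $U'$ consist of the strings $v\in U$ such that $v_p=\sigma$ for every prediction in $\B$ with position $p$ and symbol $\sigma$, and $\chi_p(h_p(v))=1$ for all $p\in P$. Define $V'\subseteq V$ in the same way, with colour $0$ instead of $1$. We verify that $(m-1,\K',Z',U',V')$ is an $(r+1)$-configuration for $g'$.

Property (C1) follows from \eqref{eq:size} and \eqref{eq:quarter}. For (C2), the blocks in $[m,n]$ that are free for $\K'$ are $m$ itself and at most $r$ blocks in $[j+1,n]$. Property (C3) follows from \eqref{eq:inner} and \eqref{eq:quarter}, since $m\le j$.

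For (C4), consider a pair in $U'\times V'$. It has no conflict after block $j+1$ or at a position of $\K$, because it lies in $U\times V$. A position of $\B$ lies in the first $n$ blocks, and both strings have the same symbol there. Every other position after block $m$ belongs to $P$, and there the two hashes have different colours.

For (C5), let $F$ be a good fibre with witnesses $z^1$ and $z^0$. We assign the pair $(v_{z^1},w_{z^0})$ to all strings of $F$. Both of its strings agree with $F$ on the first $m-1$ blocks. The pair lies in $U'\times V'$ by \eqref{eq:hash}, and because $z^1$ and $z^0$ satisfy $\B$, whose positions lie in the first $j$ blocks. Finally, $z^0\in Z_1$ implies
\[
g'(x(v_{z^1}))=\gamma(z^1)\ge\gamma(z^0)=g'(x(v_{z^0}))>g'(y(w_{z^0})),
\]
so the pair lies in $T_{g'}$.
\end{proof}

\begin{theorem}[failure of balancing]\label{thm:main}
Let $k\ge9$, and let $N$ be the number of variables of $f_k$. Then $f_k$ has a read-once monotone real formula, but every monotone real circuit for $f_k$ with fan-in at most $2^{(\log N)^{3/4}/2}$ has depth at least
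\[
\sqrt N\cdot2^{-5(\log N)^{3/4}} .
\]
\end{theorem}

\begin{proof}
The formula is given by Proposition~\ref{prop:upper}. We have
\[
Q\le N=2(n+1)k^6Q\le q^9n^2\le Q^2,
\]
and therefore $k^4\le\log N\le2k^4$. In particular, the fan-in is at most $q/4$.

Suppose that the depth is less than $n/3$. We start with Lemma~\ref{lem:start} and apply Proposition~\ref{prop:step} as long as the current gate is an inner gate. This is possible because an inner gate reached after $r$ steps lies on a path of length at least $r+1$, so that $3(r+1)<n$. We arrive at an input gate with an $r$-configuration, where $3r<n$. This contradicts Lemma~\ref{lem:end}. So the depth is at least
\[
n/3\ge\sqrt N/(3q^{9/2})\ge\sqrt N/q^5,
\]
and $\log q=k^3\le(\log N)^{3/4}$.
\end{proof}

\section{Real protocols and formula size}\label{sec:game}

In this section $f$ is any nonconstant monotone function in $N$ variables, with $X=f^{-1}(1)$ and $Y=f^{-1}(0)$. We first recall how formulas yield protocols.

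\begin{lemma}[\cite{Krajicek98}]\label{lem:krajicek}
$R(f)\le\log_{3/2}L(f)$.
\end{lemma}

\begin{proof}
Given $(x,y)$, call a gate $g$ of the formula active if $g(x)>g(y)$. This can be tested in one round. The output is active, every active inner gate has an active child, and an active leaf gives a solution.

The protocol keeps a subformula with an active root, from which some subformulas with inactive roots have been deleted. One of its remaining leaves is active. If $c\ge2$ leaves remain, then some gate has between $c/3$ and $2c/3$ of them below it. If this gate is active we make it the new root, and otherwise we delete its subformula. At most $2c/3$ leaves remain after this round.
\end{proof}

For the converse we need an intermediate object. For $t\ge1$ let $i(t)\in[1,N]$ be congruent to $t$ modulo $N$. A \emph{chain} of length $\ell$ for $A\times B\subseteq X\times Y$ is a sequence of sets
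\[
S_t=\{(x,y)\in A\times B\mid a_t(x)>b_t(y)\},\qquad 0\le t\le\ell,
\]
such that $S_0=\emptyset$, $S_\ell=A\times B$, and $i(t)$ is a solution for every pair in $S_t\setminus S_{t-1}$. Since $A$ and $B$ are finite, it does not matter whether $a_t$ and $b_t$ take their values in the positive reals or in some other linear order.

The next lemma is a special case of the translation from triangle protocols to circuits by Hrube\v{s} and Pudl\'ak \cite{HP18}.

\begin{lemma}\label{lem:comb}
If $X\times Y$ has a chain of length $\ell$, then $f$ has a comb of size $\ell$.
\end{lemma}

\begin{proof}
Let all $a_t$ and $b_t$ have positive real values. Let $g_0$ be the constant $\max_{x\in X}a_0(x)$, and for an input $u\in\{0,1\}^N$ put
\[
g_t(u)=\max\bigl(\{0\}\cup\{a_t(x)\mid x\in X,\ a_{t-1}(x)\le g_{t-1}(u),\ x_{i(t)}\le u_{i(t)}\}\bigr).
\]
This is a nondecreasing function of $g_{t-1}(u)$ and $u_{i(t)}$. By induction, $g_t(x)\ge a_t(x)$ for all $x\in X$.

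We show that $g_t(y)\le b_t(y)$ for all $y\in Y$. For $t=0$ this holds because $S_0=\emptyset$. If $x$ contributes to the maximum in $g_t(y)$, then $a_{t-1}(x)\le g_{t-1}(y)\le b_{t-1}(y)$, and $i(t)$ is not a solution for $(x,y)$. So $(x,y)\notin S_t$, that is, $a_t(x)\le b_t(y)$.

As $S_\ell=X\times Y$, all values of $g_\ell$ on $X$ exceed all its values on $Y$. Composing the last gate with a threshold gives $f$.
\end{proof}

We now split each comparison according to the first bit in which the two numbers differ. This decomposition was used by Folwarczn\'y \cite{Folwarczny22} to turn inequalities into equalities in dag-like protocols. In a related direction, Gl\"aser and Pfetsch \cite{GP24} obtain monotone real circuits of quasi-polynomial size from branch-and-bound trees.

\begin{proposition}\label{prop:chain}
If $A\times B$ has a real protocol of depth at most $r$, then it has a chain of length $N(2N)^r$.
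\end{proposition}

\begin{proof}
We use induction on $r$. If the protocol is a single leaf with index $i$, take $S_t=\emptyset$ for $t<i$ and $S_t=A\times B$ for $t\ge i$. Otherwise let $a$ and $b$ be the maps at the root. Sort the disjoint union $A\cup B$ by their values, placing elements of $A$ first in case of a tie. This gives an injective map $\rho\colon A\cup B\to\{0,1\}^N$ such that $a(x)>b(y)$ if and only if $\rho(x)>\rho(y)$ lexicographically.

For a word $u$ let $A_u$ and $B_u$ consist of the elements of $A$ and $B$ whose image under $\rho$ has the prefix $u$. Let $G_d$ be the set of pairs $(x,y)$ for which the prefix of length $d$ of $\rho(x)$ is larger than that of $\rho(y)$. Define $H_d$ in the same way with ``larger or equal''. Then
\[
\emptyset=G_0\subseteq G_1\subseteq\dots\subseteq G_N=H_N\subseteq\dots\subseteq H_1\subseteq H_0=A\times B .
\]
With $u$ ranging over $\{0,1\}^{d-1}$, the differences are
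\[
G_d\setminus G_{d-1}=\bigcup_u A_{u1}\times B_{u0},\qquad H_{d-1}\setminus H_d=\bigcup_u A_{u0}\times B_{u1}.
\]
On each of these rectangles the comparison at the root has a fixed outcome. By induction each of them has a chain of length $\ell=N(2N)^{r-1}$.

To pass from $G_{d-1}$ to $G_d$, let $S^u_t$ be the chain for $A_{u1}\times B_{u0}$, with real-valued maps $a^u_t$ and $b^u_t$. Define
\[
a_t(x)=\begin{cases}(u,a^u_t(x))&x\in A_{u1},\\(u,-\infty)&x\in A_{u0},\end{cases}
\qquad
b_t(y)=\begin{cases}(u,b^u_t(y))&y\in B_{u0},\\(u,+\infty)&y\in B_{u1},\end{cases}
\]
and order these pairs lexicographically. Then $a_t(x)>b_t(y)$ defines the set $G_{d-1}\cup\bigcup_u S^u_t$. It equals $G_{d-1}$ for $t=0$ and $G_d$ for $t=\ell$, and $i(t)$ is a solution for all pairs added in step $t$.

To pass from $H_d$ to $H_{d-1}$, use the chains for $A_{u0}\times B_{u1}$ in the same way, now mapping $A_{u1}$ to $(u,+\infty)$ and $B_{u0}$ to $(u,-\infty)$. This defines the sets $H_d\cup\bigcup_u S^u_t$. Since $N$ divides $\ell$, the $2N$ sequences can be concatenated to a chain of length $2N\ell$.
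\end{proof}

Lemmas~\ref{lem:krajicek} and~\ref{lem:comb} together with Proposition~\ref{prop:chain} give:

\begin{theorem}\label{thm:game}
Every nonconstant monotone function $f$ in $N$ variables satisfies
\[
(3/2)^{R(f)}\le L(f)\le N(2N)^{R(f)},
\]
and the upper bound is achieved by a comb.
\end{theorem}

\section{Applications}

\subsection{What the real game measures}

Applying Lemma~\ref{lem:krajicek} to the read-once formula from Theorem~\ref{thm:main} separates the game from depth.

\begin{corollary}
The functions $f_k$ satisfy $R(f_k)=O(\log N)$ and $D(f_k)\ge N^{1/2-o(1)}$. Hence $D(f)$ is not bounded by any polynomial in $R(f)$ and $\log N$.
\end{corollary}

For monotone Boolean circuits, polylogarithmic communication, quasi-polynomial formula size and polylogarithmic depth are equivalent. By Theorems~\ref{thm:main} and~\ref{thm:game}, exactly one of these equivalences survives for real gates.

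\begin{corollary}
A family of monotone functions has monotone real formulas of size $2^{(\log N)^{O(1)}}$ if and only if it has real protocols of depth $(\log N)^{O(1)}$. The families with monotone real circuits of depth $(\log N)^{O(1)}$ form a proper subclass.
\end{corollary}

\subsection{Unbalancing formulas}

A comb reads its variables in a fixed order and remembers a single real number, which it updates monotonically. Although formulas cannot be made shallow, they can always be brought into this sequential form.

\begin{corollary}
Every monotone real formula of size $s$ is equivalent to a comb of size $s^{O(\log s)}$.
\end{corollary}

\begin{proof}
We may assume that the function is nonconstant and has $N\le s$ variables. By Theorem~\ref{thm:game} it has a protocol of depth at most $\log_{3/2}s$, and hence a comb of size at most $s(2s)^{\log_{3/2}s}$.
\end{proof}

\section{Future work}

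A formula of size $s$ has depth at most $s$ once unary gates are merged, while our lower bound is $s^{1/2-o(1)}$. We do not know the correct exponent. The square root comes from Step~2 in the proof of Proposition~\ref{prop:step}. There the number $Q$ of hash values has to exceed the number of blocks that are passed in one step, and the function has more than $nQ$ variables. A nearly linear bound would require an argument that tolerates hashes with a much smaller range.

It is also open whether the loss in Theorem~\ref{thm:game} can be avoided, that is, whether $L(f)\le 2^{O(R(f))}N^{O(1)}$ holds for all monotone functions. A negative answer would need a lower bound for formula size that goes beyond real communication, as Theorem~\ref{thm:main} does for depth.

\end{document}
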